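\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathtt{V}}
\newcommand{\EE}{\mathtt{E}}
\newcommand{\OHD}{\mathcal{O}_{\mathbf{HD}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{Percolation Clusters and Harmonic Dirichlet Functions:\\
an Elementary Proof of Gaboriau's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
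\maketitle

\begin{abstract}
Gaboriau proved that when an invariant percolation on a unimodular quasi-transitive graph has finitely many infinite clusters, these carry nonconstant harmonic Dirichlet functions exactly when the graph does. His proof rests on the theory of $L^2$ Betti numbers of measured equivalence relations. We give a short proof, in the same generality, from the Riesz representation theorem, Fatou's lemma and the mass-transport principle. The method also yields his lower bound on the length of the nonuniqueness phase.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A recurring problem in percolation beyond $\mathbb{Z}^d$ \cite{BS96} is to decide which properties of a graph pass to its infinite clusters.

Throughout, $\GG=(\VV,\EE)$ is a connected locally finite graph and $H$ is a closed group of automorphisms of $\GG$. We assume that $H$ is \textbf{quasi-transitive} (it has finitely many orbits in $\VV$) and \textbf{unimodular} (its Haar measure is bi-invariant). The basic example is a finitely generated group acting on one of its Cayley graphs. A random object on $\GG$ is \textbf{invariant} if $H$ preserves its law. An \textbf{invariant percolation} is an invariant random set $\omega\subset\EE$, and its \textbf{clusters} are the components of $(\VV,\omega)$. In \textbf{Bernoulli percolation} the edges are kept independently with probability $p$, and the \textbf{uniqueness phase} consists of those $p$ for which there is a.s.\ exactly one infinite cluster.

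\subsection{On Harmonic Dirichlet Functions and Clusters}

A \textbf{harmonic Dirichlet function} on a graph is a harmonic function on the vertices whose increments along the edges are square-summable. A connected graph is in the class $\OHD$ if all such functions are constant. By a theorem of P.~Soardi \cite{Soa93}, rough isometries between graphs of bounded degree preserve this class. An infinite cluster is in general not roughly isometric to $\GG$. Nevertheless, I.~Benjamini, R.~Lyons and O.~Schramm raised the following for Bernoulli percolation on Cayley graphs.
\begin{quote}
\textbf{Question} \cite[1.10]{BLS99}. In the uniqueness phase, does the infinite cluster inherit membership in $\OHD$ from $\GG$?

\textbf{Conjecture} \cite[1.11]{BLS99}. If $\GG$ lies outside $\OHD$, so do the infinite clusters.
\end{quote}
They treated amenable graphs, parameters close to $1$, and the nonuniqueness phase. D.~Gaboriau \cite{Gab05} settled both problems with the next theorem.

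\begin{theorem}[Gaboriau; Theorem~\ref{th:selected} below]\label{th:intro}
Let $\omega$ be an invariant percolation on $\GG$. Almost surely on the event that $\omega$ has finitely many infinite clusters, each infinite cluster $C$ satisfies
\[
C\in\OHD\iff\GG\in\OHD .
\]
In particular, this holds for Bernoulli percolation on a Cayley graph in the uniqueness phase.
\end{theorem}

This contains Theorems~0.1 and~0.4 of \cite{Gab05}. We prove it in the most general form given there, that of virtually selected clusters in quasi-transitive graphs \cite[Theorems~3.9 and~3.9*]{Gab05}.

\subsection{On the Proof}

Gaboriau associates two measured equivalence relations with the percolation, and expresses their first $L^2$ Betti numbers as von Neumann dimensions of spaces of harmonic Dirichlet functions. He then applies three results of \cite{Gab02}: these numbers depend only on the relation, they scale under restriction, and they scale under passage to finite index. The alternative foundation of that theory by R.~Sauer \cite{Sau05} uses homological algebra and L\"uck's dimension function. We know of no earlier proof of Theorem~\ref{th:intro} that avoids dimension theory.

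Here we stay on $\GG$ and vary the conductances. Gaboriau's formula for the first $\ell^2$ Betti number of a graph attaches a number $\beta(c)\ge 0$ to any invariant choice $c$ of conductances. We prove two facts about it.
\begin{itemize}
\item On connected networks, $\beta$ is upper semicontinuous, because limits of harmonic functions are harmonic.
\item If $c$ and $c'$ have comparable energies, written $c\asymp c'$, then $\beta(c)=\beta(c')$. This follows from an explicit mass transport, the product of a current for $c$ and a current for $c'$.
\end{itemize}
Hanging finite trees on the cluster turns it into a connected spanning subgraph $S$ with the same harmonic functions. The energies of $S$ and $\GG$ need not be comparable, but \emph{each of the two is a limit of networks comparable to the other}:
\[
\GG\ \asymp\ \one_S+\tfrac1n\one_{\EE\setminus S}\ \longrightarrow\ S,
\qquad\qquad
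S\ \asymp\ \{[x,y]\in\EE:\operatorname{dist}_S(x,y)\le n\}\ \longrightarrow\ \GG .
\]
Hence $\beta(\GG)\le\beta(S)\le\beta(\GG)$, and the theorem follows.

Our contribution is this two-sided approximation, together with the explicit transport. The other ideas have precedents. The number $\beta(\GG)$ and the notion of a selected cluster come from \cite{Gab05}, where the identity $\beta(C)=\beta(\GG)$ is implicit. The integrand defining $\beta$ is the difference between the edge probabilities of the free and wired spanning forests \cite{BLPS01}, whose expected degrees were already the tool in \cite{BLS99}; see also \cite{Lyo09,Gou26}. Projecting to a nearest point of the cluster, and keeping the edges that have a short detour in it, are devices from \cite[Section~3]{BLS99}. Trees are attached similarly in the induction formula for cost \cite{Gab00}, and comparing energies along paths is standard \cite{Soa93,LP16}. The semicontinuity is analogous to the easy half of L\"uck's approximation theorem \cite{Luc94}. Finally, the transport is a relative of Foster's theorem \cite{Fos49}, and a concrete instance of the trace identity behind von Neumann dimension (compare \cite[Section~5]{AL07}).

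\subsection{On the Nonuniqueness Phase}

Let $p_c$ be the threshold for the existence of infinite Bernoulli clusters, and $p_u$ the infimum of the uniqueness phase. The same two facts give a second result of \cite{Gab05}, stated here in the transitive case.

\begin{theorem}[Gaboriau; Corollary~\ref{cor:pcpu} below]
If $H$ is transitive and $\GG\notin\OHD$, then
\[
0<\beta(\GG)\le\tfrac12\deg(\GG)\,(p_u-p_c).
\]
\end{theorem}

A proof of the qualitative inequality $p_c<p_u$ for all nonamenable quasi-transitive graphs has recently been announced \cite{OAI26}.

\medskip
\noindent\textbf{Guide for the reader.} Section~\ref{s:networks} states the two facts, as Propositions~\ref{p:limit} and~\ref{p:compare}. Section~\ref{s:main} deduces Theorem~\ref{th:intro} from them, and Section~\ref{s:nonuniq} treats the nonuniqueness phase. The two propositions are proved in Section~\ref{s:proofs}, which can be read directly after Section~\ref{s:networks}. Apart from textbook analysis, the only result used without proof is the mass-transport principle~\eqref{e:mtp}.

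\section{Networks on Unimodular Graphs}\label{s:networks}

\subsection{The Harmonic Weight of an Edge}

Loops affect neither harmonicity nor energy, so we assume there are none. By taking real and imaginary parts, it suffices to consider real functions. Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$, and put $df(e)=f(e^+)-f(e^-)$ for $f:\VV\to\mathbb{R}$.

A \textbf{network} is a function $c:\EE\to[0,1]$. Its clusters are the components of $(\VV,\{c>0\})$. A subgraph of $\GG$ is regarded as a network through the indicator function of its edge set, so $\GG$ itself is $c\equiv1$. The \textbf{energy} is
\[
\En_c(f,g)=\sum_{e\in\EE}c(e)\,df(e)\,dg(e),\qquad \En_c(f)=\En_c(f,f).
\]
A function $h$ is \textbf{$c$-harmonic} if the finite sum $\En_c(h,\one_x)$ vanishes for every vertex $x$. For a subgraph, this is the usual mean value property.

\begin{definition}
The \textbf{harmonic weight} of an edge $e$ in the network $c$ is
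\[
b_c(e)=\sup\bigl\{c(e)\,dh(e)^2:\ h\text{ is $c$-harmonic and }\En_c(h)\le1\bigr\}\in[0,1].
\]
\end{definition}

It is zero if $c(e)=0$. Otherwise it depends only on the restriction of $c$ to the cluster of $e$, since $h$ may be replaced by $0$ on the other clusters. By the definition, a connected subgraph $C$ satisfies
\begin{equation}\label{e:ohd}
C\in\OHD\iff b_C\equiv0 .
\end{equation}

\begin{proposition}\label{p:limit}
Let $c_n\to c$ pointwise, and let $e$ be an edge whose endpoints lie in the same cluster of $c$. Then $\limsup_n b_{c_n}(e)\le b_c(e)$.
\end{proposition}

\subsection{Unimodularity and the Mean Weight}

Choose representatives $o_1,\dots,o_q$ of the $H$-orbits in $\VV$. Let $w_1,\dots,w_q>0$ have sum $1$ and be inversely proportional to the Haar measures of the stabilizers of these vertices. For a Cayley graph, $q=1$ and $w_1=1$. The \textbf{mass-transport principle} (\cite[Section~3]{BLPS99}; see also \cite[Section~3]{AL07}) says that if $F:\VV\times\VV\to[0,\infty]$ is invariant under the diagonal action of $H$, then
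\begin{equation}\label{e:mtp}
\sum_{i}w_i\sum_{y\in\VV}F(o_i,y)=\sum_{i}w_i\sum_{y\in\VV}F(y,o_i).
\end{equation}

The mean per vertex of an invariant random function $\varphi\ge0$ on $\EE$ is
\[
\mean{\varphi}=\frac12\sum_i w_i\sum_{e\ni o_i}\Ex\,\varphi(e).
\]
Every edge has a translate containing some $o_i$, so $\mean{\varphi}=0$ if and only if $\varphi\equiv0$ a.s.

\begin{definition}
For an invariant random network $c$, put $\beta(c)=\mean{b_c}$.
\end{definition}

The weight $b_\GG(e)$ is the squared norm of the projection of $\one_e$ onto the gradients of harmonic Dirichlet functions. Thus $\beta(\GG)$ is the number $\beta_1(\GG)$ of \cite[Definition~2.10 and Section~5]{Gab05}.

Two random networks $c,c'$ are \textbf{comparable} if there is a deterministic $L<\infty$ such that a.s.
\[
L^{-1}\En_c(f)\le\En_{c'}(f)\le L\,\En_c(f)\qquad\text{for all }f:\VV\to\mathbb{R}.
\]

\begin{proposition}\label{p:compare}
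If $(c,c')$ is an invariant pair of comparable networks, then $\beta(c)=\beta(c')$.
\end{proposition}

\section{Harmonic Dirichlet Functions and Connected Subgraphs}\label{s:main}

\subsection{Invariant Connected Subgraphs}

\begin{theorem}\label{th:main}
Let $C$ be an invariant random nonempty connected subgraph of $\GG$, not necessarily spanning. Then $\beta(C)=\beta(\GG)$. Moreover, almost surely, $C\in\OHD$ if and only if $\GG\in\OHD$.
\end{theorem}

\begin{proof}
\emph{Step 1: making $C$ spanning.} Given $C$, let each vertex outside $C$ choose, uniformly and independently, one of its edges leading strictly closer to $C$. Adding the chosen edges to $C$ gives an invariant connected spanning subgraph $S$. Following these edges from a vertex $x$, we reach a vertex $\pi(x)$ of $C$; put $\pi(x)=x$ if $x\in C$. Thus $S$ consists of $C$ together with, for each $y\in C$, a tree on $\pi^{-1}(y)$ attached at $y$.

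By \eqref{e:mtp} with $F(x,y)=\PP(\pi(x)=y)$, we have $\sum_iw_i\,\Ex|\pi^{-1}(o_i)|=1$. So all these trees are a.s.\ finite. By the maximum principle, an $S$-harmonic function is constant on each of them. The $S$-harmonic functions are therefore exactly the functions $h\circ\pi$ with $h$ harmonic on $C$, and $b_S=b_C$.

\smallskip
\emph{Step 2: $\beta(\GG)\le\beta(S)$.} Let $c_n$ equal $1$ on the edges of $S$ and $1/n$ on the other edges. Then $c_n$ is comparable to $\GG$, with $L=n$, and $c_n\to S$ pointwise. Since $S$ is connected and spanning, Proposition~\ref{p:limit} applies to every edge. Proposition~\ref{p:compare} and the reverse Fatou lemma (the weights are at most $1$) give
\[
\beta(\GG)=\limsup_n\beta(c_n)\le\beta(S).
\]

\emph{Step 3: $\beta(S)\le\beta(\GG)$.} For $n\ge1$, let $S_n\supset S$ consist of the edges $e\in\EE$ whose endpoints are joined in $S$ by a simple path of length at most $n$. Choose one such path $\gamma_e$ for each $e\in S_n$. The degrees of $\GG$ are bounded, so each edge lies on at most $N$ of these paths, where $N$ depends only on $n$ and $\GG$. By Cauchy--Schwarz,
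\[
\En_S(f)\le\En_{S_n}(f)\le\sum_{e\in S_n}n\sum_{a\in\gamma_e}df(a)^2\le nN\,\En_S(f).
\]
So $S_n$ is comparable to $S$. Also $S_n\to\GG$ pointwise, because $S$ is connected and spanning. As in Step~2,
\[
\beta(S)=\limsup_n\beta(S_n)\le\beta(\GG).
\]
This proves $\beta(C)=\beta(S)=\beta(\GG)$.

\smallskip
\emph{Step 4: the almost sure statement.} If $\GG\in\OHD$, then $\beta(C)=\beta(\GG)=0$, so $C\in\OHD$ a.s.\ by \eqref{e:ohd}. Conversely, suppose that the invariant event $\{C\in\OHD\}$ has positive probability. Conditioning on it gives an invariant connected subgraph $C'$ with $\beta(C')=0$. By Steps 1--3 for $C'$, we get $\beta(\GG)=0$, that is, $\GG\in\OHD$.
\end{proof}

\subsection{Selected Clusters}

Let $\omega$ be an invariant percolation, and let $A$ be an $H$-invariant Borel set of configurations with $\PP(\omega\in A)>0$. Suppose that a measurable $H$-equivariant rule assigns to each configuration in $A$ a finite nonempty family of its clusters. Following \cite[Definition~3.3]{Gab05}, we call these clusters \textbf{virtually selected}, or \textbf{selected} if there is only one.

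\begin{theorem}\label{th:selected}
Almost surely on $\{\omega\in A\}$, each virtually selected cluster is in $\OHD$ if and only if $\GG$ is.
\end{theorem}

\begin{proof}
Condition on $\omega\in A$, and let $C$ be a uniformly chosen member of the family. Then $C$ is invariant, so Theorem~\ref{th:main} applies to it. Given $\omega$, every member is chosen with positive probability, so the conclusion holds a.s.\ for all of them.
\end{proof}

To obtain Theorem~\ref{th:intro}, let $A$ be the set of configurations with a finite nonzero number of infinite clusters, and take the family of all infinite clusters.

\section{Harmonic Weights and the Nonuniqueness Phase}\label{s:nonuniq}

\begin{theorem}\label{th:coupling}
Let $(\omega_1,\omega_2)$ be an invariant pair of percolations. Suppose that a.s.\ all clusters of $\omega_1$ are in $\OHD$, and that $\omega_2$ has a selected cluster on $A$. Then
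\[
\PP(\omega_2\in A)\,\beta(\GG)\le\mean{\one_{\omega_2\setminus\omega_1}}.
\]
\end{theorem}

\begin{proof}
Put $\eta=\omega_1\cup\omega_2$. When $\omega_2\in A$, let $C$ be the cluster of $\eta$ containing the selected cluster. Then $b_\eta\ge b_C$. Theorem~\ref{th:main}, applied conditionally on $\omega_2\in A$, gives $\beta(\eta)\ge\PP(\omega_2\in A)\,\beta(\GG)$.

The networks $c_n=\one_{\omega_1}+\frac1n\one_{\omega_2\setminus\omega_1}$ are comparable to $\eta$ and tend to $\omega_1$. For $e\in\omega_1$, Proposition~\ref{p:limit} gives $\limsup_n b_{c_n}(e)\le b_{\omega_1}(e)=0$. On all other edges, $b_{c_n}\le\one_{\omega_2\setminus\omega_1}$. By Proposition~\ref{p:compare} and the reverse Fatou lemma, $\beta(\eta)=\limsup_n\beta(c_n)\le\mean{\one_{\omega_2\setminus\omega_1}}$.
\end{proof}

\begin{remark}
This corresponds to \cite[Theorem~4.2]{Gab05}, which is stated without the factor $\PP(\omega_2\in A)$. That factor equals $1$ in the applications made there, but is needed in general: take $\omega_1=\emptyset$, and let $\omega_2$ be $\EE$ with small probability and $\emptyset$ otherwise.
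\end{remark}

\begin{corollary}\label{cor:pcpu}
If $\GG\notin\OHD$, then
\[
0<\beta(\GG)\le\frac12\Bigl(\sum_iw_i\deg(o_i)\Bigr)(p_u-p_c).
\]
\end{corollary}

\begin{proof}
Positivity follows from \eqref{e:ohd}. Give the edges independent uniform labels in $[0,1]$. Take $s<p_c$ and $t$ in the uniqueness phase, and let $\omega_1$ and $\omega_2$ consist of the edges with labels at most $s$ and $t$ respectively. The clusters of $\omega_1$ are finite, hence in $\OHD$. Theorem~\ref{th:coupling} gives $\beta(\GG)\le(t-s)\mean{\one_\EE}$. Now let $s\to p_c$ and $t\to p_u$.
\end{proof}

\section{Limits and Comparison of Networks}\label{s:proofs}

If $x$ and $y$ are joined by a simple path $\gamma$ on which $c>0$, then Cauchy--Schwarz gives
\begin{equation}\label{e:path}
\bigl(f(x)-f(y)\bigr)^2\le\En_c(f)\sum_{a\in\gamma}\frac1{c(a)} .
\end{equation}

\subsection{Limits of Harmonic Functions}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
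Passing to a subsequence, choose $c_n$-harmonic functions $h_n$ with $\En_{c_n}(h_n)\le1$ and $h_n(e^-)=0$, such that $c_n(e)\,dh_n(e)^2$ tends to the upper limit $\ell$ in question. Let $K$ be the cluster of $c$ containing the endpoints of $e$. By \eqref{e:path} for $c_n$, the sequence $h_n(x)$ is bounded for each $x\in K$. Along a further subsequence, $h_n$ therefore converges pointwise on $K$ to a function $h$. Put $h=0$ outside $K$.

For every edge $a$ with an endpoint in $K$,
\[
c_n(a)\,dh_n(a)\longrightarrow c(a)\,dh(a).
\]
Indeed, if $c(a)>0$ then both endpoints of $a$ lie in $K$, and if $c(a)=0$ then the energy bound gives $|c_n(a)\,dh_n(a)|\le\sqrt{c_n(a)}\to0$. Thus $h$ is $c$-harmonic at the vertices of $K$, and trivially so elsewhere. Fatou's lemma gives $\En_c(h)\le1$. Hence $\ell=c(e)\,dh(e)^2\le b_c(e)$.
\end{proof}

\subsection{A Mass Transport between Comparable Networks}

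Let $\DD_c$ be the space of functions of finite $c$-energy, modulo those of zero energy. It is a Hilbert space under $\En_c$: a Cauchy sequence, normalized to vanish at one vertex of each cluster, converges pointwise by \eqref{e:path}, and then in energy by Fatou's lemma. Let $\DD^0_c$ be the closure in $\DD_c$ of the finitely supported functions. By the definition of harmonicity, its orthogonal complement is the space $\HD_c$ of $c$-harmonic elements. This is Royden's decomposition.

For a closed subspace $W\subset\DD_c$, put
\[
r_c^W(e)=\sup\bigl\{c(e)\,df(e)^2:\ f\in W,\ \En_c(f)\le1\bigr\}\in[0,1].
\]
This is the squared norm on $W$ of the linear form $f\mapsto\sqrt{c(e)}\,df(e)$. Squared norms of a linear form add over orthogonal sums, so
\begin{equation}\label{e:royden}
b_c=r_c^{\HD_c}=r_c^{\DD_c}-r_c^{\DD^0_c}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:compare}]
By comparability, $\DD_c=\DD_{c'}$ and $\DD_c^0=\DD_{c'}^0$, with equivalent norms. Let $W$ be either of these two spaces, and write $r=r_c^W$ and $r'=r_{c'}^W$. By \eqref{e:royden}, it suffices to show $\mean{r}=\mean{r'}$ in both cases.

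If $c(e)+c'(e)>0$, then $f\mapsto df(e)$ is a continuous linear form on $W$. Let $v_e,v'_e\in W$ represent it for the two inner products:
\[
\En_c(v_e,f)=df(e)=\En_{c'}(v'_e,f)\qquad(f\in W).
\]
In electrical terms, these are the voltages of a unit current between the endpoints of $e$. The symmetry of the inner products gives the reciprocity laws
\begin{equation}\label{e:recip}
dv_e(a)=dv_a(e),\qquad dv'_e(a)=dv'_a(e).
\end{equation}
Let the edge $e$ send to the edge $a$ the signed mass
\[
m(e,a)=c(e)\,c'(a)\,dv_e(a)\,dv'_e(a),
\]
understood to be $0$ when $c(e)c'(a)=0$. The total mass sent by $e$ is
\[
\sum_a m(e,a)=c(e)\,\En_{c'}(v'_e,v_e)=c(e)\,dv_e(e)=c(e)\,\En_c(v_e)=r(e).
\]
By \eqref{e:recip}, the total mass received by $a$ is
\[
\sum_e m(e,a)=c'(a)\,\En_c(v_a,v'_a)=c'(a)\,dv'_a(a)=c'(a)\,\En_{c'}(v'_a)=r'(a).
\]
Both series converge absolutely, by Cauchy--Schwarz.

For a uniform bound, note that $\En_{c'}(v_e)\le L\,\En_c(v_e)$. Also $\En_{c'}(v'_e)\le L\,\En_c(v_e)$, because these two energies are the squared norms of the same linear form for the two inner products. Therefore
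\begin{equation}\label{e:abs}
\sum_a|m(e,a)|\le c(e)\,\En_{c'}(v_e)^{1/2}\,\En_{c'}(v'_e)^{1/2}\le L\,r(e)\le L .
\end{equation}

The mass $m$ does not depend on the orientations of the edges, since a reversal multiplies $dv_e(a)$ and $dv'_e(a)$ by the same sign. So $m$ is an equivariant measurable\footnote{By polarization, $dv_e(a)=\En_c(v_e,v_a)$ is a quarter of the difference of the two numbers $\sup\{(df(e)\pm df(a))^2:\En_c(f)\le1\}$, where $f$ ranges over all functions or over the finitely supported ones. As functions of $c$, such suprema, like those defining $b_c$ and $r$, are universally measurable, since their strict superlevel sets are projections of Borel sets.} function of $(c,c')$. Write $m_+$ and $m_-$ for its positive and negative parts, and apply \eqref{e:mtp} to
\[
F_\pm(x,y)=\frac14\sum_{e\ni x}\,\sum_{a\ni y}\Ex\,m_\pm(e,a).
\]
Each edge has two endpoints, so the result is
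\[
\Bigl\langle\sum_a m_\pm(\,\cdot\,,a)\Bigr\rangle=\Bigl\langle\sum_e m_\pm(e,\,\cdot\,)\Bigr\rangle .
\]
These numbers are finite by \eqref{e:abs}. Subtracting one identity from the other gives $\mean{r}=\mean{r'}$.
\end{proof}

\begin{remark}
On a finite graph, take $c\equiv1$ and let $c'$ be a spanning tree. Then $r(e)$ is the effective resistance across $e$, and $r'$ is the indicator of the tree. Summing $m$ in the two orders gives Foster's theorem, $\sum_e r(e)=|\VV|-1$.
\end{remark}

\end{document}
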